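\documentclass[twoside]{amsart}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Quantizations with prescribed $K$-groups]{Flabby strict deformation
quantizations with prescribed $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

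\begin{abstract}
Every Poisson manifold of positive dimension has flabby strict deformation
quantizations over $[0,1]$, and any two abelian groups of cardinality at most
the continuum occur as the $K$-groups of the deformed algebras. This extends a
theorem of Li on the zero bracket and settles existence questions of Rieffel.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

The observables of a classical system are functions on a Poisson manifold,
while those of a quantum system are operators. A quantization links the two
through a parameter $\hbar$, in such a way that the commutator of operators
reproduces the Poisson bracket to first order in $\hbar$.

When $\hbar$ is a formal variable \cite{BFFLS78}, every Poisson manifold can be
quantized, by a theorem of Kontsevich \cite{Kontsevich03}. Rieffel
\cite{Rieffel89} proposed an analytic version in which $\hbar$ is a real number
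and the quantum observables form a $C^*$-algebra. The standard examples, such
as those of \cite{Rieffel93}, depend on group actions or other special
structure.

All our manifolds are second countable and without boundary. We write
$C_\infty(M)$ for the $C^*$-algebra of continuous functions on $M$ that vanish
at infinity, and we use continuous fields of $C^*$-algebras as in
\cite[Chapter 10]{Dixmier77}. Here is Rieffel's definition
\cite[Definitions 1 and 2]{Rieffel98}, in the form used in \cite{Li04}.

\begin{definition} \label{sdq:def}
A \emph{strict deformation quantization} of a Poisson manifold $M$ consists of
a dense $*$-subalgebra $A\subseteq C_\infty(M)$ stable under the bracket, a
closed set $I\subseteq\R$ having $0$ as an accumulation point, a continuous
field of $C^*$-algebras $\{\cA_\hbar\}_{\hbar\in I}$, and linear maps
$\pi_\hbar:A\to\cA_\hbar$, subject to the following conditions:

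(1) $\pi_0$ is the inclusion of $A$ in $\cA_0=C_\infty(M)$;

(2) each $f\in A$ gives a continuous section $\hbar\mapsto\pi_\hbar(f)$;

(3) $\|[\pi_\hbar(f),\pi_\hbar(g)]/(i\hbar)-\pi_\hbar(\{f,g\})\|\to0$ as
$\hbar\to0$, for all $f,g\in A$;

(4) each $\pi_\hbar$ maps $A$ bijectively onto a dense $*$-subalgebra of
$\cA_\hbar$.

\noindent It is \emph{flabby} if $C_c^\infty(M)\subseteq A$, and
\emph{Hermitian} if each $\pi_\hbar$ preserves the involution. Without
condition (4) one speaks of a \emph{strict quantization}.
\end{definition}

Rieffel asked whether the fibres of a flabby strict deformation quantization
must have isomorphic $K$-groups \cite[Question 18]{Rieffel98}. Shim
\cite{Shim01} found counterexamples among orbifolds, and Li found
counterexamples among manifolds. Li's theorem \cite[Theorem 1.2]{Li04} concerns
a manifold $M$ of dimension at least $2$ with the zero bracket. It realizes the
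groups $K_i(C_\infty(M))\oplus\Z^{n_i}$, where $n_0\ge n_1\ge0$ if $\dim M$ is
even and $n_1\ge n_0\ge0$ if $\dim M$ is odd.

For a general bracket there is a prior problem, namely whether any strict
deformation quantization exists \cite[Questions 9 and 10]{Rieffel98}. In
\cite{Rieffel98} this is recorded as open even for the symplectic $2$-sphere.
The general existence theorems known to us concern only strict quantizations.
Natsume, Nest and Peter \cite{NNP03} treated compact symplectic manifolds with
$\pi_1$ exact and $\pi_2=0$. Li \cite{Li05} treated all Poisson, and even
almost Poisson, manifolds. For a nonzero bracket his maps are not Hermitian,
and he showed that they cannot be restricted so as to satisfy (4). Clou\^atre
and Timko \cite{CT26} have recently given another construction in the
parallelizable case, again requiring neither (4) nor the Hermitian property.

We solve the existence problem and determine exactly which $K$-groups occur,
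for every bracket. Our maps satisfy a stronger form of condition (3):
\begin{equation} \label{expansion:eq}
\Big\|\pi_\hbar(f)\pi_\hbar(g)-\pi_\hbar(fg)
-\frac{i\hbar}{2}\pi_\hbar(\{f,g\})\Big\|=O(\hbar^2)
\qquad\text{for all } f,g\in A.
\end{equation}
Put $\fc=2^{\aleph_0}$. Continuity of a map defined on $C_c^\infty(M)$ refers
to the usual topology on test functions.

\begin{theorem} \label{K:theorem}
Let $M$ be a Poisson manifold with $\dim M\ge1$, and let $G_0,G_1$ be abelian
groups. Then $M$ has a flabby strict deformation quantization over $I=[0,1]$
with $A=C_c^\infty(M)$ and
\[
K_i(\cA_\hbar)\cong G_i\qquad(0<\hbar\le1,\ i=0,1)
\]
if and only if $G_0$ and $G_1$ have cardinality at most $\fc$. It has one in
which, in addition, every $\pi_\hbar$ is continuous if and only if $G_0$ and
$G_1$ are countable. In both cases the quantization can be chosen to be
Hermitian and to satisfy \eqref{expansion:eq}.
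\end{theorem}

In fact the deformed algebra itself can be prescribed. Let $\cO_2$ and
$\cO_\infty$ denote the Cuntz algebras \cite{Cuntz77}.

\begin{theorem} \label{fibre:theorem}
Let $M$ be a Poisson manifold with $\dim M\ge1$, and let $\cB$ be a
$C^*$-algebra of cardinality $\fc$ containing a copy of $\cO_\infty$, not
necessarily unitally. Then $M$ has a Hermitian flabby strict deformation
quantization over $[0,1]$ with $A=C_c^\infty(M)$, satisfying
\eqref{expansion:eq}, such that $\cA_\hbar=\cB$ for all $0<\hbar\le1$. One can
also arrange both of the following:

(a) if $\cB$ is separable, and either $M$ is compact or $\cB$ is stable, then
every $\pi_\hbar$ is continuous;

(b) if $M$ is compact and $\cB$ contains $\cO_2$ unitally, then
$\pi_\hbar(1)=1$ for every $\hbar$.
\end{theorem}

Thus nothing obstructs the existence of flabby strict deformation
quantizations. This answers Questions 9 and 10 of \cite{Rieffel98}. It also
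gives a negative answer to Question 24 there, which asks for a Poisson manifold
having a strict quantization but no strict deformation quantization.

The order of the expansion \eqref{expansion:eq} is the best possible in this
generality. Indeed, Hawkins \cite{Hawkins08} proved that no unital Hermitian
quantization of the symplectic sphere over an interval has a second order
expansion with remainder $o(\hbar^2)$. Our construction involves many choices,
and we make no claim that it respects symmetries or symplectic leaves. Unlike
the fibres in \cite{Li04}, ours are infinite $C^*$-algebras even when the
bracket is zero. Proposition~\ref{trace:prop} shows that some assumption of
infiniteness is needed in Theorem~\ref{fibre:theorem}(b).

In Section~\ref{sq:sec} we construct Hermitian strict quantizations. We apply
Weyl quantization in Darboux charts of a symplectic realization of $M$, and then
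compress by an approximate projection that removes the errors at the edges of
the charts. Weyl quantization in Darboux charts is also the starting point of
\cite{NNP03}. The projection comes from the device by which Blackadar and Cuntz
\cite{BC82} produce a projection from a scaling element. In
Section~\ref{sdq:sec} we obtain condition (4) by an exponentially small
perturbation, and prove the two theorems.

\section{Strict quantizations for an arbitrary Poisson bracket}
\label{sq:sec}

Fix a Poisson manifold $M$ of dimension $m\ge1$, and put $A=C_c^\infty(M)$. We
use the existence of symplectic realizations, due to Karasev and Weinstein, in
the following form \cite[Theorem 1]{CM11}: some open neighborhood $X$ of the
zero section of $T^*M$ carries a symplectic form for which the bundle
projection $\mu:X\to M$ is a Poisson map. After shrinking $X$ we may assume
that the fibres of $\mu$ are connected. The first lemma is a form of the local
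uniqueness of realizations; compare \cite{Weinstein83}.

\begin{lemma} \label{transitive:lemma}
Let $z,z'\in X$ with $\mu(z)=\mu(z')$. There is a symplectomorphism $\kappa$
from a neighborhood of $z$ onto a neighborhood of $z'$ such that $\kappa(z)=z'$
and $\mu\circ\kappa=\mu$.
\end{lemma}
\begin{proof}
The existence of such a $\kappa$ defines an equivalence relation on each fibre,
so it is enough to show that the classes are open. The Hamiltonian vector
fields of the functions $f\circ\mu$ span a distribution of rank $m$, which is
involutive because $\mu$ is Poisson. By the Frobenius theorem there are
functions $h_1,\dots,h_m$ near $z$, with independent differentials, such that
$\{h_k,f\circ\mu\}=0$ for all $f$. The Hamiltonian vector fields of the $h_k$
then form a frame of $\ker d\mu$. Compositions of their local flows are
symplectic, preserve $\mu$, and take $z$ to every nearby point of its fibre.
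\end{proof}

\begin{notation} \label{Weyl:notation}
Give $\R^{2m}$ the standard bracket, with $\{x_j,\xi_k\}=\delta_{jk}$. Let
$\mathcal S=C_c^\infty(\R^{2m})+\C1$, and let $\cK$ be the algebra of compact
operators on $L^2(\R^m)$. For $a\in\mathcal S$ and $0<\hbar\le1$ the Weyl
quantization of $a$ is the operator
\[
(\Op_\hbar(a)u)(x)=(2\pi\hbar)^{-m}\iint e^{i(x-y)\cdot\xi/\hbar}\,
a\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,d\xi .
\]
\end{notation}

We need the following standard facts; see \cite[Chapters 4 and 13]{Zworski12}
and \cite[Section II.2]{Landsman98}. One has $\Op_\hbar(1)=1$ and
$\Op_\hbar(a)^*=\Op_\hbar(\bar a)$. If $a$ has compact support, then
$\Op_\hbar(a)$ has Hilbert--Schmidt norm $(2\pi\hbar)^{-m/2}\|a\|_{L^2}$, it
depends norm-continuously on $\hbar>0$, and
\begin{equation} \label{norm:eq}
\lim_{\hbar\to0}\|\Op_\hbar(a)\|=\|a\|_\infty .
\end{equation}
For $a,b\in\mathcal S$ one has, in operator norm,
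\begin{align}
\Op_\hbar(a)\Op_\hbar(b)&=\Op_\hbar(ab)+\tfrac{i\hbar}{2}\Op_\hbar(\{a,b\})
+O(\hbar^2), \label{product:eq}\\
[\Op_\hbar(a),\Op_\hbar(b)]&=i\hbar\Op_\hbar(\{a,b\})+O(\hbar^3).
\label{commutator:eq}
\end{align}
These estimates are uniform for $a,b$ in bounded subsets of
$C_c^\infty(\R^{2m})$.

The next lemma is a version of Egorov's theorem; compare
\cite[Chapter 11]{Zworski12}. We include the proof because the order of the
error and the continuity in $\hbar$ both matter.

\begin{lemma} \label{Egorov:lemma}
Let $\kappa'$ be a symplectomorphism between open subsets of $\R^{2m}$, and let
$z$ be a point of its domain. There are a symplectomorphism $\kappa$ of
$\R^{2m}$ equal to $\kappa'$ near $z$, and unitaries $U_\hbar\in\cK+\C1$
depending norm-continuously on $\hbar\in(0,1]$, such that
\[
\Op_\hbar(a)U_\hbar=U_\hbar\Op_\hbar(a\circ\kappa)+O(\hbar^2)
\qquad\text{for every } a\in\mathcal S .
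\]
\end{lemma}
\begin{proof}
Write $\kappa'(z+y)=z'+\lambda(y)$ with $\lambda(0)=0$. Join the identity to
$L=d\lambda(0)$ by a smooth path $L_t$ of linear symplectic maps. On a small
ball $D$ about $z$, the formula
\[
\gamma_t(z+y)=(1-t)z+tz'+L_tL^{-1}\lambda(ty)/t\qquad(0<t\le1)
\]
extends to a smooth path of symplectic embeddings, with $\gamma_0$ the
inclusion and $\gamma_1=\kappa'$. Since $D$ is simply connected, the velocity
field on $\gamma_t(D)$ has a unique Hamiltonian vanishing at $\gamma_t(z)$.
Multiply it by $\eta\circ\gamma_t^{-1}$, where $\eta\in C_c^\infty(D)$ is real
and equals $1$ near $z$. This gives a smooth family of real functions $H_t$
supported in a fixed compact set. Let $\kappa_t$ be their flow, so that
$\frac{d}{dt}(a\circ\kappa_t)=\{a,H_t\}\circ\kappa_t$. Then $\kappa=\kappa_1$
agrees with $\kappa'$ near $z$.

Solve $i\hbar\,\dot U(t)=\Op_\hbar(H_t)U(t)$, $U(0)=1$, in $\cK+\C1$. The
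solution is unitary and norm-continuous in $\hbar>0$. For compactly supported
$a$, the function $a_t=a\circ\kappa_1\circ\kappa_t^{-1}$ satisfies
$\dot a_t+\{a_t,H_t\}=0$. By \eqref{commutator:eq},
\[
\frac{d}{dt}\big(U^*\Op_\hbar(a_t)U\big)
=U^*\Big(\Op_\hbar(\dot a_t)
+\frac{1}{i\hbar}[\Op_\hbar(a_t),\Op_\hbar(H_t)]\Big)U=O(\hbar^2)
\]
uniformly in $t$. Integrate over $[0,1]$ and take $U_\hbar=U(1)$. The case of
constant $a$ is trivial.
\end{proof}

We now combine the charts. The unitaries of Lemma~\ref{Egorov:lemma} will be
tensored with isometries having orthogonal ranges, so they need not satisfy any
cocycle condition. For this reason no integrality condition on $\hbar$ arises.

\begin{proposition} \label{sq:prop}
There are Hermitian linear maps $Q_\hbar:A\to\cO_\infty$, $0<\hbar\le1$, with
the following properties.

(Q1) For $f\in A$, the map $\hbar\mapsto Q_\hbar(f)$ is norm-continuous, and
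$\|Q_\hbar(f)\|\to\|f\|_\infty$ as $\hbar\to0$.

(Q2) $Q_\hbar(f)Q_\hbar(g)=Q_\hbar(fg)+\frac{i\hbar}{2}Q_\hbar(\{f,g\})
+O(\hbar^2)$ for all $f,g\in A$.

(Q3) For every compact $L\subseteq M$ and $\delta>0$ there is a constant $C$
such that $\|Q_\hbar(f)\|\le C\|f\|_\infty$ whenever $\supp f\subseteq L$ and
$\hbar\ge\delta$.
\end{proposition}
\begin{proof}
\emph{Step 1: charts and cutoff functions.}
Choose Darboux charts $\Omega_\alpha\subseteq X$, indexed by a countable set
$\Lambda$, and open sets $Y_\alpha$ with compact closure in $\Omega_\alpha$.
Since $\mu$ is open and surjective, we can do this so that the sets
$\mu(Y_\alpha)$ cover $M$, while the sets $\mu(\Omega_\alpha)$ are relatively
compact and form a locally finite family. Using its coordinates, regard
$\Omega_\alpha$ as an open subset of the sheet
$Z_\alpha=\{\alpha\}\times\R^{2m}$ of $Z=\Lambda\times\R^{2m}$. Let $\Omega$
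and $Y$ be the unions in $Z$ of the $\Omega_\alpha$ and of the $Y_\alpha$. We
have a Poisson map $\Omega\to M$, again denoted by $\mu$, with $\mu(Y)=M$.

Take a smooth function $\vartheta:Z\to[0,\pi/2]$, equal to $\pi/2$ on $Y$,
whose support $\Sigma$ meets each $Z_\alpha$ in a compact subset of
$\Omega_\alpha$. Put $\chi=\sin\vartheta$ and $\psi=\cos\vartheta$. Take also a
smooth real function $\theta$ on $Z$, equal to $1$ on an open set
$N\supseteq\Sigma$, with $\theta|_{Z_\alpha}\in C_c^\infty(\Omega_\alpha)$ for
each $\alpha$. Thus $Y\subseteq\Sigma\subseteq N\subseteq\Omega$. For $f\in A$
set $\hat f=\theta\cdot(f\circ\mu)$. By local finiteness,
$\hat f\in C_c^\infty(Z)$.

Each point of $\Sigma$ has the same image under $\mu$ as some point of $Y$.
Apply Lemmas~\ref{transitive:lemma} and \ref{Egorov:lemma} to such pairs, and
use the compactness of $\Sigma\cap Z_\alpha$. We get a finite or infinite
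sequence of open sets $W_j\subseteq N\cap Z_{\alpha_j}$, $j\ge1$, covering
$\Sigma$, with finitely many in each sheet, and symplectomorphisms
$\kappa_j:Z_{\alpha_j}\to Z_{\beta_j}$ such that
\begin{equation} \label{kappa:eq}
\kappa_j(W_j)\subseteq Y,\qquad \mu\circ\kappa_j=\mu\ \text{ on } W_j .
\end{equation}
Each $\kappa_j$ comes with unitaries $U_{j,\hbar}$ as in
Lemma~\ref{Egorov:lemma}. Since $\mu(\Omega_{\alpha_j})$ meets
$\mu(\Omega_{\beta_j})$, each element of $\Lambda$ also occurs only finitely
often among the $\beta_j$. Choose real $\rho_j\in C_c^\infty(W_j)$ with
$\sum_j\rho_j^2>0$ on $\Sigma$, and put
$\phi_j=\chi\rho_j(\sum_k\rho_k^2)^{-1/2}$, extended by zero. Then
$\phi_j\in C_c^\infty(W_j)$ and $\sum_j\phi_j^2=\chi^2$.

\emph{Step 2: an approximate projection.}
Let $\cR$ be the unital $*$-algebra of $\Lambda\times\Lambda$ matrices with
finitely many nonzero entries in each row and column, the entries being bounded
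continuous functions $(0,1]\to(\cK+\C1)\otimes\cO_\infty$ of $\hbar$. Both
$\hbar\cR$ and $\hbar^2\cR$ are $*$-ideals. Write $x\equiv y$ if
$x-y\in\hbar^2\cR$. Membership in these ideals is checked entry by entry, so no
estimate below has to be uniform in $\alpha$ or $j$.

Call a function $a$ on $Z$ a \emph{symbol} if its restriction to every sheet is
in $\mathcal S$. Let $\Op(a)\in\cR$ be the diagonal matrix with entries
$\Op_\hbar(a|_{Z_\alpha})\otimes1$. By \eqref{product:eq}, we have
$\Op(a)^2\equiv\Op(a^2)$, and $\Op(a)\Op(b)\equiv0$ if $a$ and $b$ have
disjoint supports.

Let $S_0,S_1,\ldots\in\cO_\infty$ be isometries with orthogonal ranges. For
$j\ge1$ let $u_j\in\cR$ have the entry $U_{j,\hbar}\otimes S_j$ in position
$(\beta_j,\alpha_j)$ and zeros elsewhere. Then $u_j^*u_k=0$ for $j\ne k$, and
$u_j^*u_j$ is the diagonal matrix unit at $\alpha_j$. For every symbol $a$,
\begin{equation} \label{intertwine:eq}
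\Op(a)u_j\equiv u_j\Op(a\circ\kappa_j),
\end{equation}
where $a\circ\kappa_j$ is taken to be zero outside $Z_{\alpha_j}$. Define
\[
v=\sum_j u_j\Op(\phi_j),\qquad w=v+\Op(\psi),\qquad p=1-ww^* .
\]
Each row and each column of $v$ involves only finitely many $j$, so these are
elements of $\cR$.

We have $v^*v=\sum_j\Op(\phi_j)^2\equiv\Op(\chi^2)$. If a symbol $a$ vanishes
on $Y$, then $a\circ\kappa_j$ vanishes on $W_j$, and \eqref{intertwine:eq}
gives $\Op(a)v\equiv0$. This applies to $a=\psi$. Hence
$w^*w\equiv\Op(\chi^2+\psi^2)=1$. As $p^2-p=w(w^*w-1)w^*$, we obtain
\begin{equation} \label{p1:eq}
p=p^*,\qquad p^2\equiv p .
\end{equation}

Suppose that a symbol $a$ vanishes on $N$. Then $\Op(a)v\equiv0$ as above. The
support of $a$ is disjoint from those of $\phi_j$ and $1-\psi$, so
$\Op(a)v^*\equiv0$ and $\Op(a)\Op(\psi)\equiv\Op(a)$. Consequently
$\Op(a)w\equiv\Op(a)\equiv\Op(a)w^*$, and therefore
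\begin{equation} \label{p2:eq}
\Op(a)p\equiv0\qquad\text{whenever } a|_N=0 .
\end{equation}

Let $f\in A$. By \eqref{kappa:eq}, and because $\theta=1$ on $N$, we have
$\hat f\circ\kappa_j=\hat f$ on $W_j$. By \eqref{intertwine:eq} and
\eqref{product:eq}, both $\Op(\hat f)v$ and $v\Op(\hat f)$ are equal to
$\sum_ju_j\Op(\hat f\phi_j)$ modulo $\hbar\cR$. Thus $\Op(\hat f)$ commutes
with $w$ modulo $\hbar\cR$. Applying this to $\bar f$ and taking adjoints, we
see that the same holds for $w^*$. Hence
\begin{equation} \label{p3:eq}
[\Op(\hat f),p]\in\hbar\cR .
\end{equation}

\emph{Step 3: the maps $Q_\hbar$.}
Set $Q(f)=p\Op(\hat f)p$. This matrix has only finitely many nonzero entries,
and they take values in $\cK\otimes\cO_\infty$. So its value $Q_\hbar(f)$ at
$\hbar$ lies in
$\cK(\ell^2\Lambda)\otimes\cK\otimes\cO_\infty\cong\cK\otimes\cO_\infty$, and is
a bounded continuous function of $\hbar$. We embed $\cK\otimes\cO_\infty$ in
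$\cO_\infty$ by $e_{jk}\otimes x\mapsto S_jxS_k^*$. The maps $Q_\hbar$ are
linear and Hermitian. For $f$ supported in a fixed compact set only a fixed
finite set of entries of $p$ is involved, so (Q3) follows from the formula for
the Hilbert--Schmidt norm.

Put $x=\Op(\hat f)$ and $y=\Op(\hat g)$. By \eqref{p1:eq} and \eqref{p3:eq},
both $px(1-p)$ and $(1-p)yp$ lie in $\hbar\cR$. Hence
\[
px(1-p)yp\equiv px(1-p)\cdot(1-p)yp\equiv0,
\]
and so
\[
Q(f)Q(g)\equiv pxpyp\equiv pxyp
\equiv p\Op(\hat f\hat g)p+\tfrac{i\hbar}{2}\,p\Op(\{\hat f,\hat g\})p .
\]
Since $\mu$ is a Poisson map, the symbols $\hat f\hat g-\widehat{fg}$ and
$\{\hat f,\hat g\}-\widehat{\{f,g\}}$ vanish on $N$. Now \eqref{p2:eq} gives
$Q(f)Q(g)\equiv Q(fg)+\frac{i\hbar}{2}Q(\{f,g\})$. Both sides have finitely many
nonzero entries, so this is the norm estimate (Q2).

It remains to find the limit of $\|Q_\hbar(f)\|$. By (Q2), $Q$ induces a
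$*$-homomorphism from $A$ into the $C^*$-algebra
$C_b((0,1],\cO_\infty)/C_\infty((0,1],\cO_\infty)$. It is contractive, because
$\lambda-|f|^2$ is invertible in the unitization of $A$ for every
$\lambda>\|f\|_\infty^2$. That is,
$\limsup_{\hbar\to0}\|Q_\hbar(f)\|\le\|f\|_\infty$.

For the lower bound, let $e\in\cR$ be the diagonal matrix all of whose diagonal
entries are $1\otimes S_0S_0^*$. It commutes with every $\Op(a)$, and $ev=0$.
Take $b\in C_c^\infty(Y)$ with $0\le b\le1$, and put $c=e\Op(b)=c^*$. Then
$cw=e\Op(b)\Op(\psi)\equiv0$, so $cp\equiv c\equiv pc$. It follows that
\[
cQ(f)c-e\Op(b^2\hat f)\in\hbar\cR .
\]
This matrix also has finitely many nonzero entries, and \eqref{norm:eq} yields
\[
\liminf_{\hbar\to0}\|Q_\hbar(f)\|\ge\|b^2\hat f\|_\infty .
\]
Since $\mu(Y)=M$, the supremum of the right side over $b$ is $\|f\|_\infty$.
This proves (Q1).
\end{proof}

\section{Strict deformation quantizations for an arbitrary Poisson bracket}
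\label{sdq:sec}

We turn to condition (4) of Definition~\ref{sdq:def}, keeping the notation
$A=C_c^\infty(M)$. The following general method of achieving it makes no use
of the bracket.

\begin{proposition} \label{perturb:prop}
Let $B$ be a dense $*$-subalgebra of a $C^*$-algebra $\cB$, and let $J:A\to B$
be a Hermitian linear bijection. Let $Q_\hbar:A\to\cB$, $0<\hbar\le1$, be
Hermitian linear maps satisfying (Q3), with $\hbar\mapsto Q_\hbar(f)$
continuous for each $f$. Then there are Hermitian linear bijections
$\pi_\hbar:A\to B$, $0<\hbar\le1$, such that for each $f\in A$ the map
$\hbar\mapsto\pi_\hbar(f)$ is continuous and
\[
\|\pi_\hbar(f)-Q_\hbar(f)\|=O(2^{-1/\hbar}).
\]
If $J$ is continuous, then so is each $\pi_\hbar$.
\end{proposition}
\begin{proof}
We construct real linear maps on $A_{sa}$ and complexify at the end. Boundedness
of a map on $A_{sa}$ refers to the supremum norm. We use the parameter
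$t=1/\hbar\ge1$.

We first approximate by maps of finite rank. Fix a Riemannian metric on $M$ and
compact sets $M_1\subseteq M_2\subseteq\cdots$ whose interiors cover $M$. Let
$D_n$ be the set of $f\in A_{sa}$ supported in $M_n$ with $\|f\|_\infty\le n$
and $\|df\|_\infty\le n$. These sets increase to $A_{sa}$, and each is
equicontinuous. Given $n$, take finitely many nonnegative $\rho_k\in A_{sa}$,
supported in a fixed compact neighborhood of $M_n$, whose sum is at most $1$
everywhere and equals $1$ on $M_n$. Pick $x_k\in\supp\rho_k$. If the supports
have small enough diameter, then
\[
f-\sum_kf(x_k)\rho_k=\sum_k(f-f(x_k))\rho_k
\]
has supremum norm as small as we wish, uniformly for $f\in D_n$. By (Q3), the
same is true of the norm of its image under $Q_{1/t}$, for $1\le t\le n+1$. Now
approximate the paths $t\mapsto Q_{1/t}(\rho_k)$ uniformly on $[1,n+1]$ by
piecewise linear paths $c_k(t)$ in $B_{sa}$. In this way we obtain maps
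$F_{n,t}(f)=\sum_kf(x_k)c_k(t)$ with
\[
\|F_{n,t}(f)-Q_{1/t}(f)\|\le2^{-n}\qquad(f\in D_n,\ 1\le t\le n+1).
\]
For $n\le t\le n+1$ put $F_t=(n+1-t)F_{n,t}+(t-n)F_{n+1,t}$. Then $F_t$ is a
continuous path of bounded finite rank maps $A_{sa}\to B_{sa}$, and
$\|F_t(f)-Q_{1/t}(f)\|=O(2^{-t})$ for each $f$. By construction, $A_{sa}$ has
finite-dimensional subspaces $E_1\subseteq E_2\subseteq\cdots$ and subspaces
$N_1\supseteq N_2\supseteq\cdots$ of finite codimension such that
\begin{equation} \label{EN:eq}
J^{-1}F_t(A_{sa})\subseteq E_n,\qquad F_t(N_n)=0\qquad(n\le t\le n+1).
\end{equation}
Put $E_0=0$ and $N_0=A_{sa}$.

Next we construct linear automorphisms $R_t$ of $A_{sa}$, for $t\ge0$, with
\begin{equation} \label{R:eq}
R_t(E_n)\subseteq N_n\qquad(n\le t\le n+1).
\end{equation}
Start with $R_0=1$, and suppose that $R_n$ has been defined with
$R_n(E_n)\subseteq N_n$. Let $g_1,\dots,g_r$ be a basis of $R_n(E_{n+1})$. As
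$N_{n+1}$ is infinite-dimensional, it contains vectors $g_1',\dots,g_r'$ such
that all the $g_k$ and $g_k'$ together are linearly independent. Choose a
bounded projection onto their span. Let $T_s$ be the identity on its kernel,
and let
\[
T_sg_k=(\cos s)g_k+(\sin s)g_k',\qquad T_sg_k'=-(\sin s)g_k+(\cos s)g_k' .
\]
Put $R_t=T_{(t-n)\pi/2}R_n$ for $n\le t\le n+1$. If $g\in R_n(E_n)$, then
$T_sg\in(\cos s)g+N_{n+1}\subseteq N_n$, which proves \eqref{R:eq}. Also
$R_{n+1}(E_{n+1})\subseteq N_{n+1}$, so the induction continues.

On each bounded interval of $t$, the operator $R_t^{-1}-1$ varies continuously
in a finite-dimensional space of bounded finite rank operators. Hence
$\Delta_t=J(R_t^{-1}-1)$ is a norm-continuous path of bounded finite rank maps,
whether or not $J$ is continuous. Put
$\varepsilon_t=2^{-t}/(1+\|\Delta_t\|)$ and
\[
\pi_{1/t}=F_t+\varepsilon_t\Delta_t+\varepsilon_tJ
=JR_t^{-1}\big(\varepsilon_t+R_tJ^{-1}F_t\big).
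\]
The first expression gives the estimate and both assertions about continuity.
By \eqref{EN:eq} and \eqref{R:eq}, the operator $R_tJ^{-1}F_t$ has square zero.
Since $\varepsilon_t\ne0$, the second expression shows that $\pi_{1/t}$ is a
bijection of $A_{sa}$ onto $B_{sa}$.
\end{proof}

A bijection $J$ can be found by counting dimensions. The next two lemmas
provide a continuous one. Let $\fs$ be the Fr\'echet space of rapidly
decreasing complex sequences, with complex conjugation as its involution.

\begin{lemma} \label{s:lemma}
Let $\cB$ be a separable infinite-dimensional $C^*$-algebra. There is a
continuous Hermitian linear injection $J_0:\fs\to\cB$ whose range is a dense
$*$-subalgebra, containing the unit if $\cB$ has one.
\end{lemma}
\begin{proof}
Put $d_n=2^{3^n}$ for $n\ge0$, so that $d_{n+1}=d_n^3\ge d_n^2+d_n+1$. By
induction we can choose real subspaces $V_0\subseteq V_1\subseteq\cdots$ of
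$\cB_{sa}$, with dense union, such that $\dim V_n=d_n$ and
$V_nV_n\subseteq V_{n+1}+iV_{n+1}$. In the unital case we take $1\in V_0$.

By Auerbach's lemma and the Hahn--Banach theorem there is a projection $\Pi_n$
of $\cB_{sa}$ onto $V_n$ of norm at most $d_n$. The operator
\[
P_n=1-(1-\Pi_0)(1-\Pi_1)\cdots(1-\Pi_n)
\]
is again a projection onto $V_n$, and
$\|P_n\|\le1+\prod_{k\le n}(1+d_k)\le d_n^2$. The kernels of the $P_n$ decrease,
so $P_nP_k=P_{\min(n,k)}$. Put $P_{-1}=0$ and $d_{-1}=0$. Choose an Auerbach
basis $\{b_j:d_{n-1}<j\le d_n\}$ of the range of $P_n-P_{n-1}$, and let
$\ell_j$ be its coordinate functionals composed with $P_n-P_{n-1}$. Then
$\ell_j(b_k)=\delta_{jk}$ and $\|b_j\|=1$ for all $j,k$, and
$\|\ell_j\|\le2d_n^2$ for $j\le d_n$.

Define $J_0(c)=\sum_jc_jb_j$. This map is continuous and Hermitian, it is
injective by biorthogonality, and its range contains every $V_n$. Given $j,k$,
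let $n$ be least with $j,k\le d_n$. Then $d_{n+1}\le8(jk)^9$, and
\[
b_jb_k=\sum_{l\le d_{n+1}}\gamma_{jk}^l\,b_l\qquad\text{with }
|\gamma_{jk}^l|\le4d_{n+1}^2 .
\]
Thus for each $r\in\N$ the sum $\sum_ll^r|\gamma_{jk}^l|\le4d_{n+1}^{r+3}$ is
bounded by a polynomial in $jk$. For $c,c'\in\fs$ it follows that
$c''_l=\sum_{j,k}\gamma_{jk}^lc_jc'_k$ defines an element of $\fs$, and that
$J_0(c)J_0(c')=J_0(c'')$ by absolute convergence.
\end{proof}

\begin{lemma} \label{J:lemma}
Let $\cB$ be as in Lemma~\ref{s:lemma}, and suppose that $M$ is compact or
$\cB$ is stable. Then there is a continuous Hermitian linear bijection of $A$
onto a dense $*$-subalgebra of $\cB$, containing the unit if $\cB$ has one.
\end{lemma}
\begin{proof}
If $M$ is compact, expansion in real eigenfunctions of a Laplacian gives a
Hermitian isomorphism $A\cong\fs$ of Fr\'echet spaces, and
Lemma~\ref{s:lemma} applies.

Let $M$ be noncompact, and let $E=\fs_{sa}^{(\N)}$ be the locally convex direct
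sum of countably many copies of $\fs_{sa}\cong C^\infty(\T^m,\R)$. We claim
that $A_{sa}\cong E$. Such representations of spaces of test functions are due
to Valdivia and Vogt \cite{Valdivia82, Vogt83}; here is a short argument by
Pe\l czy\'nski's decomposition method. Cover $M$ by a locally finite sequence
of charts, each identified with an open subset of $\T^m$. Take real smooth
$\rho_k$, compactly supported in these charts, with $\sum_k\rho_k^2=1$. The maps
$f\mapsto(\rho_kf)_k$ and $(g_k)_k\mapsto\sum_k\rho_kg_k$ show that
$E\cong A_{sa}\oplus E'$ for some $E'$. Next take an infinite, locally finite
sequence of disjoint charts, each identified with $\R^m$, and a real
$\rho\in C_c^\infty(\R^m)$ with $\sum_{l\in\Z^m}\rho(\cdot+l)^2=1$. In each
chart, send a periodic function $g$ to $\rho g$, and send $f\in A_{sa}$ to
$\sum_l(\rho f)(\cdot+l)$. These maps show that $A_{sa}\cong E\oplus E''$ for
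some $E''$. Since $E\cong E^{(\N)}\cong E\oplus E$, the first decomposition
gives $E\cong A_{sa}\oplus E$ and the second gives
$A_{sa}\cong E\oplus A_{sa}$. This proves the claim.

Let $(h_k)$ be a real basis of the Hermitian $\N\times\N$ matrices with
finitely many nonzero entries. The map $(c_k)_k\mapsto\sum_kJ_0(c_k)\otimes h_k$
is a continuous Hermitian bijection of $\fs^{(\N)}\cong A$ onto the
$*$-algebra of finite matrices over $J_0(\fs)$. This algebra is dense in
$\cB\otimes\cK\cong\cB$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{fibre:theorem}]
Under the hypotheses of (a), take $J:A\to B$ from Lemma~\ref{J:lemma}.
Otherwise put $B=\cB$. The real vector spaces $A_{sa}$ and $\cB_{sa}$ both have
dimension $\fc$, so in this case too there is a Hermitian linear bijection
$J:A\to B$.

Regard the maps $Q_\hbar$ of Proposition~\ref{sq:prop} as maps into $\cB$, and
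apply Proposition~\ref{perturb:prop}. The resulting bijections
$\pi_\hbar:A\to B$ again satisfy (Q1) and (Q2), and they are continuous in case
(a). Let $\cA_\hbar=\cB$ for $\hbar>0$, and let $\pi_0$ be the inclusion of $A$
in $\cA_0=C_\infty(M)$. Consider the sections
$\hbar\mapsto\pi_\hbar(f)+b(\hbar)$, where $f\in A$ and
$b\in C_\infty((0,1],\cB)$ is extended by $b(0)=0$. By (Q1) and (Q2) they form
a $*$-algebra and have continuous norms. Their values are dense in every fibre.
So they determine a continuous field of $C^*$-algebras over $[0,1]$
\cite[10.2.3 and 10.3.2]{Dixmier77}. Conditions (1), (2) and (4) of
Definition~\ref{sdq:def} hold by construction. Property (Q2) is
\eqref{expansion:eq}, which implies condition (3).

In case (b) we make two adjustments. First regard $Q_\hbar$ as a map into
$\cO_2\supseteq\cO_\infty$. By (Q1) and (Q2) there is an $\hbar_0>0$ such that,
for $\hbar\le\hbar_0$, the spectral projection $q_\hbar$ of $Q_\hbar(1)$ for
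$(1/2,\infty)$ is a nonzero element of $\cO_2$ depending continuously on
$\hbar$. Moreover $q_\hbar=Q_\hbar(1)+O(\hbar^2)$, so both $q_\hbar Q_\hbar(f)$
and $Q_\hbar(f)q_\hbar$ equal $Q_\hbar(f)+O(\hbar^2)$. Every nonzero projection
in $\cO_2$ is equivalent to $1$ \cite{Cuntz81}, and a continuous path of
projections is implemented by a continuous path of unitaries. Hence there is a
continuous path of isometries $V_\hbar\in\cO_2$, $0<\hbar\le\hbar_0$, with
$V_\hbar V_\hbar^*=q_\hbar$. Replace $Q_\hbar$ by
$V_\hbar^*Q_\hbar(\cdot)V_\hbar$ for $\hbar\le\hbar_0$, and keep the family
constant on $[\hbar_0,1]$. Properties (Q1)--(Q3) persist, and now
$Q_\hbar(1)=1+O(\hbar^2)$.

Embed $\cO_2$ unitally in $\cB$ and construct $\pi_\hbar$ as before. Then
$1\in B$ and $\pi_\hbar(1)=1+O(\hbar^2)$. Fix a state $\tau$ on $\cB$, and
$\hbar_1>0$ such that $\tau(\pi_\hbar(1))\ne0$ for $\hbar\le\hbar_1$. The
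Hermitian map
\[
L_\hbar(b)=b+\frac{\tau(b)}{\tau(\pi_\hbar(1))}\big(1-\pi_\hbar(1)\big)
\]
fixes $B\cap\ker\tau$ pointwise and sends $\pi_\hbar(1)$ to $1$. It is therefore
a bijection of $B$, and it differs from the identity by $O(\hbar^2)$ in norm.
Replace $\pi_\hbar$ by $L_\hbar\pi_\hbar$ for $\hbar\le\hbar_1$, and keep the
family constant on $[\hbar_1,1]$. The new maps are unital and retain all the
properties used above.
\end{proof}

To deduce Theorem~\ref{K:theorem} we need algebras with given $K$-groups. The
usual mapping cone construction supplies them.

\begin{lemma} \label{K:lemma}
Let $G_0,G_1$ be abelian groups of cardinality at most $\fc$. There is a stable
$C^*$-algebra $\cB$ of cardinality $\fc$, containing $\cO_\infty$, with
$K_i(\cB)\cong G_i$ for $i=0,1$. If both groups are countable, $\cB$ can be
taken separable.
\end{lemma}
\begin{proof}
Write an abelian group $G$ as the cokernel of an injective homomorphism
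$\Z^{(\Lambda_1)}\to\Z^{(\Lambda_0)}$ with matrix $(n_{jk})$, where
$\Lambda_0,\Lambda_1$ are nonempty sets of cardinality at most
$\max(|G|,\aleph_0)$. The algebra $\mathcal C=\{f\in C(\T):f(1)=0\}$ has $K_0=0$
and $K_1=\Z$. Define a $*$-homomorphism
\[
\Phi:\bigoplus_{k\in\Lambda_1}\mathcal C\to
\bigoplus_{j\in\Lambda_0}\mathcal C\otimes\cK(\ell^2\Lambda_1),\qquad
\Phi((f_k)_k)_j(z)=\sum_kf_k(z^{n_{jk}})\,e_{kk}.
\]
It induces $(n_{jk})$ on $K_1$. By the six-term exact sequence, its mapping
cone $\mathcal C_G$ has $K_0\cong G$ and $K_1=0$. Also $\mathcal C_G$ has a
dense subset of cardinality at most $\max(|G|,\aleph_0)$. Since $\cO_2$ has
trivial $K$-groups \cite{Cuntz81} and $\fc^{\aleph_0}=\fc$, we may take
\[
\cB=\big(\mathcal C_{G_0}\oplus(\mathcal C\otimes\mathcal C_{G_1})\oplus
\cO_2\big)\otimes\cK .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{K:theorem}]
The existence statements follow from Lemma~\ref{K:lemma} and
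Theorem~\ref{fibre:theorem}. Conversely, in any strict deformation quantization
$\cA_\hbar$ has the dense subset $\pi_\hbar(A)$, of cardinality at most $\fc$.
So $\cA_\hbar$ and its $K$-groups have cardinality at most $\fc$. If
$\pi_\hbar$ is continuous, then $\cA_\hbar$ is separable because
$C_c^\infty(M)$ is, and its $K$-groups are countable.
\end{proof}

For countable groups the fibres can even be taken simple and nuclear. Indeed,
any two countable abelian groups are the $K$-groups of a stable Kirchberg
algebra, and also of a Kirchberg algebra containing $\cO_2$ unitally
\cite[Sections 4.2 and 4.3]{Rordam02}. Theorem~\ref{fibre:theorem} applies to
these algebras. In particular, for compact $M$ all countable groups are
realized with continuous unital maps $\pi_\hbar$.

We end by showing that the algebra in Theorem~\ref{fibre:theorem}(b) cannot in
general be replaced by one with a tracial state, so long as the field is
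trivial over $(0,1]$. The argument is a simple variant of the use of the Bott
projection in \cite{Hawkins08}.

\begin{proposition} \label{trace:prop}
Give the unit sphere $S^2\subseteq\R^3$ the bracket determined by
$\{x_1,x_2\}=x_3$ and its cyclic permutations. Let $\cB$ be a unital
$C^*$-algebra, and let $\pi_\hbar:C^\infty(S^2)\to\cB$, $0<\hbar\le1$, be unital
Hermitian linear maps satisfying (Q1) and (Q2). Then $\cB$ has no tracial
state.
\end{proposition}
\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
$y_\hbar=\sum_k\sigma_k\otimes\pi_\hbar(x_k)\in M_2(\cB)$. By (Q2),
$y_\hbar^2=1-\hbar y_\hbar+O(\hbar^2)$, that is,
$(y_\hbar+\hbar/2)^2=1+O(\hbar^2)$. For small $\hbar$, the sign $u_\hbar$ of
$y_\hbar+\hbar/2$ is therefore a self-adjoint unitary, continuous in $\hbar$,
with $u_\hbar=y_\hbar+\hbar/2+O(\hbar^2)$. A tracial state on $\cB$ would induce
a tracial state $\tau$ on $M_2(\cB)$ with $\tau(y_\hbar)=0$, and so
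$\tau(u_\hbar)=\hbar/2+O(\hbar^2)$. This is impossible, since a trace is
constant along the continuous path of projections $(1+u_\hbar)/2$.
\end{proof}

\end{document}
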